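\documentclass{article}
\usepackage{amsmath,amssymb}

\def\n{\noindent}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\R{{\bf R}}
\def\F{{\bf F}}
\def\W{{\rm W}}
\def\WGr{{\rm WGr}}
\def\Ind{{\rm Ind}}
\def\Res{{\rm Res}}
\def\Tr{{\rm Tr}}
\def\Br{{\rm Br}}
\def\Gal{{\rm Gal}}
\def\qf#1{\langle #1\rangle}
\def\chap#1{\bigskip\bigskip\centerline{\bf #1}\nobreak\medskip}
\def\sect#1{\bigskip{\bf #1}\par\nobreak\medskip}
\def\stat#1{\medskip\n{\bf #1} - }
\def\pf{\smallskip\n{\it Proof.} }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf A criterion for the Hasse principle for $G$--trace forms}

\bigskip\bigskip

{\bf Introduction}

\bigskip

Throughout, $k$ is a field of characteristic $\neq 2$ and $G$ is a finite group. A $G$--Galois algebra $L$ over $k$ carries the $G$--invariant form
$$q_L(x,y)=\Tr_{L/k}(xy),$$
called its {\it $G$--trace form}. This form is $G$--isomorphic to that of the split algebra exactly when $L$ has a self-dual normal basis.

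Fix a nonempty family $(k_v)_{v\in\Omega}$ of field extensions of $k$. We say that {\it the Hasse principle holds for $G$--trace forms} if any two of them that become $G$--isomorphic over every $k_v$ are $G$--isomorphic over $k$. Bayer--Fluckiger, Parimala and Serre [BPS 13] proved this for every $G$ when $k$ is a global field and the $k_v$ are all its completions. We determine all the fields and families for which their conclusion is true.

For $m\geq 2$, put $E_m=k(\zeta+\zeta^{-1})$, where $\zeta$ is a primitive $2^m$-th root of unity. Thus $E_2=k$ and $E_3=k(\sqrt 2)$. Write $\W$ for the Witt ring and $I$ for its fundamental ideal. Our main result is the following (cf. th.1.4.1).

\stat{Theorem}{\it The Hasse principle holds for $G$--trace forms, for every finite group $G$, if and only if conditions {\rm (A)} and $({\rm B}_m)$, $m\geq 2$, are satisfied}:

\smallskip
(A) {\it An element of $k$ which is a square in every $k_v$ is a square in $k$.}

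\smallskip
$({\rm B}_m)$ {\it The map $I^2(E_m)\to\prod_v \W(E_m\otimes_k k_v)$ is injective.}

\medskip
\n For global fields this gives the optimal form of the theorem of [BPS 13] (cf. th.5.1.1).

\stat{Corollary 1}{\it Let $k$ be a global field, and let $k'$ be the first of the fields $E_m$ which differs from $k$. Let $T$ be a set of non-complex places. The completions outside $T$ determine the $G$--trace forms, for every $G$, if and only if $T$ is empty or consists of one finite place which does not split in $k'$.}

\smallskip
\n[Over $\Q$, a prime $p$ may be left out if and only if $p=2$ or $p\equiv\pm3 \pmod 8$.]

\medskip
\n It also applies to fields of higher dimension (cf. th.5.2.1).

\stat{Corollary 2}{\it Let $k$ be the function field of a curve over a $p$-adic field, for any prime $p$. Two $G$--trace forms over $k$ are isomorphic if and only if they have the same invariants of degree $1$ and are isomorphic over the completions at all discrete valuations. If the curve has good reduction, the Hasse principle holds.}

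\medskip
Conditions (A) and $({\rm B}_2)$ together are the Hasse principle for the isomorphism of ordinary quadratic forms over $k$. One might hope that this is enough for $G$--trace forms. It is not, even if $k$ is finitely generated and all its discrete valuations are used (\S5.3).

The theorem of [BPS 13] removed a hypothesis on $G$ made in [BFP 11]. It was complemented in [BP 17] by cohomological criteria for self-dual normal bases over local fields, global fields and fields of cohomological dimension $\leq 2$. General $G$--quadratic forms over global function fields are studied in [BBP 13], and characteristic $2$ is treated in [Se 14].

The criterion is proved in \S1. For the sufficiency we follow the method of [BPS 13], and rely on the induction--restriction theorem proved there. It leads to a classification of $G$--trace forms by quadratic forms over the fields $E_m$ (\S2). The necessity requires two new results:

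\smallskip
\n$\bullet$ a descent theorem for Witt classes in cyclic extensions of $2$-power degree (\S3);

\smallskip
\n$\bullet$ a construction which turns the hyperbolicity over $E_m$ of any class in $I^2(k)$ into the isomorphism of two $G$--trace forms, $G$ being a wreath product (\S4).

\smallskip
\n The applications are in \S5.

\chap{\S 1. $G$--trace forms over an arbitrary field}

In this \S\ we state the three results proved in \S\S2,3,4, and deduce the criterion from them.

\sect{1.1. Notation}

All forms are nondegenerate. For a field $F$, we write $\WGr(F)$ for its Grothendieck--Witt ring and $I^d(F)$ for the $d$-th power of the fundamental ideal of $\W(F)$. The Witt ring of a finite product of fields is the product of their Witt rings. Standard facts on quadratic forms may be found in [S 85] and [EKM 08].

A {\it $G$--quadratic space} is a finite-dimensional representation of $G$ with an invariant symmetric bilinear form. Isomorphism of such spaces is written $\simeq_G$. Their Grothendieck group over $k$ is a $\WGr(k)$--module $\Lambda(G)$. Two spaces with the same class in $\Lambda(G)$ are isomorphic, by Witt cancellation [BPS 13, th.2.5.2].

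Let $k_s$ be a separable closure of $k$. Choose primitive $2^m$-th roots of unity $\zeta_m\in k_s$ with $\zeta_{m+1}^2=\zeta_m$, and put $\theta_m=\zeta_m+\zeta_m^{-1}$, so that $E_m=k(\theta_m)$. The group $\Gal(E_m/k)$ embeds in $(\Z/2^m\Z)^\times/\{\pm1\}$, hence is a cyclic $2$--group. Since $\theta_{m+1}^2=2+\theta_m$, we have $[E_{m+1}:E_m]\leq 2$. Therefore every field between $k$ and $E_n$ is one of $E_2,\dots,E_n$. For any extension $K/k$, the algebra $E_m\otimes_kK$ is a product of copies of $K(\theta_m)$.

\smallskip
Let $S$ be a $2$--Sylow subgroup of $G$, and let $n\geq2$. We say that $G$ {\it has level $\leq n$} if, for every $g\in S$, the element $g^{1+2^n}$ is conjugate in $S$ to $g$ or to $g^{-1}$. In that case $g^j$ is conjugate to $g$ or $g^{-1}$ for every $j\equiv\pm1\pmod{2^n}$; in particular $G$ has level $\leq n+1$. If the exponent of $S$ divides $2^n$, then $G$ has level $\leq n$.

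\sect{1.2. Twisted forms}

Let $L$ be a $G$--Galois algebra over $k$, corresponding to a homomorphism $\varphi_L:\Gal(k_s/k)\to G$. For each character $\varepsilon:G\to\{\pm1\}$, the character $\varepsilon\circ\varphi_L$ defines a class $d_\varepsilon(L)\in k^\times/k^{\times2}$. These classes are the {\it invariants of degree $1$} of $L$, cf. [BFS 94, \S2].

Let $(P,b)$ be a $G$--quadratic space over an extension $K$ of $k$. Denote by $P_L$ the $K$--vector space of coinvariants $(L\otimes_kP)_G$, with the form
$$(x,y)\mapsto\sum_{g\in G}(q_L\otimes b)(gx,y).$$
The construction commutes with extension of $K$, and clearly:

\smallskip
(1.2.1) \ {\it If $q_L\simeq_Gq_{L'}$ over $K$, then $P_L\simeq P_{L'}$.}

\smallskip
\n Over a separable closure of $K$, the primitive idempotents of $L$ form an orthonormal basis on which $G$ acts simply transitively. If $e$ is one of them, then $p\mapsto e\otimes p$ is an isometry from $P$ onto $P_L$ over that field. This identifies $P_L$ with the usual Galois twist of $P$ by $\varphi_L$, cf. [BFS 94, \S1]. In particular $P_L$ is nondegenerate, has the same rank as $P$, and

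\smallskip
(1.2.2) \ $\det(P_L)=d_\varepsilon(L)\det(P)$, \ {\it where $\varepsilon$ is the determinant of $G$ on $P$.}

\smallskip
\n Taking $P$ of rank $1$, we see that $q_L$ determines the classes $d_\varepsilon(L)$.

\sect{1.3. Classification, descent and realization}

\stat{Theorem 1.3.1}{\it Suppose that $G$ has level $\leq n$, and let $L,L'$ be $G$--Galois algebras over $k$. Then $q_L\simeq_Gq_{L'}$ if and only if $P_L\simeq P_{L'}$ for every $m$ with $2\leq m\leq n$ and every $G$--quadratic space $P$ over $E_m$.}

\stat{Theorem 1.3.2}{\it Let $E/k$ be a cyclic extension of degree $2^r$, $r\geq1$, and let $\sigma$ generate its Galois group. Let $E'$ be the intermediate field with $[E:E']=2$, and let $s:E\to E'$ be a nonzero $E'$--linear form with $s(1)=0$. Let $d\geq1$. An element $x\in I^d(E)$ comes from $I^d(k)$ if and only if
$$\sigma x=x\quad\hbox{and}\quad s_*(x)=0,$$
where $s_*:\W(E)\to\W(E')$ is the Scharlau transfer.}

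\stat{Theorem 1.3.3}{\it Let $y\in I^2(k)$ and $n\geq2$.}

(i) {\it There exist a finite group $G$ of level $\leq n$ and $G$--Galois algebras $L,L'$ over $k$ such that, for every extension $K/k$,}
$$q_L\simeq_Gq_{L'}\ \hbox{\it over }K\quad\Longleftrightarrow\quad y=0\ \hbox{\it in }\W(K(\theta_n)).$$

(ii) {\it One may take $L'$ split if $y$ is a sum of classes $(\qf a-\qf1)\qf{1,b}$ in which each $b$ is a sum of squares. This is always the case when $k$ is not formally real.}

\sect{1.4. Proof of the criterion}

The theorem of the introduction follows from the next statement, by letting $n$ vary.

\stat{Theorem 1.4.1}{\it For each $n\geq2$, the following are equivalent}:

(i) {\it The Hasse principle holds for $G$--trace forms, for every $G$ of level $\leq n$.}

(ii) {\it Conditions {\rm (A)} and $({\rm B}_2),\dots,({\rm B}_n)$ hold.}

\n{\it If $k$ is not formally real, they are also equivalent to}:

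(iii) {\it For every $G$ of level $\leq n$, a $G$--Galois algebra with a self-dual normal basis over every $k_v$ has one over $k$.}

\medskip
We first record what the conditions $({\rm B}_m)$ give without (A).

\stat{Proposition 1.4.2}{\it Suppose that $G$ has level $\leq n$ and that $({\rm B}_2),\dots,({\rm B}_n)$ hold. If $q_L\simeq_Gq_{L'}$ over every $k_v$, and if $L$ and $L'$ have the same invariants of degree $1$, then $q_L\simeq_Gq_{L'}$ over $k$.}

\pf Let $P$ be a $G$--quadratic space over $E_m$, with $m\leq n$. By (1.2.2), the forms $P_L$ and $P_{L'}$ have the same rank and determinant, so their difference lies in $I^2(E_m)$. By (1.2.1), it vanishes in every $\W(E_m\otimes_kk_v)$. Hence $P_L\simeq P_{L'}$ by $({\rm B}_m)$, and th.1.3.1 applies.

\stat{Lemma 1.4.3}{\it Let $C$ be a finite $2$--group of automorphisms of a field $E$ of characteristic $\neq2$. Every nonzero $C$--stable ideal of $\W(E)$ contains a nonzero element fixed by $C$.}

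\pf Let $x$ be a nonzero element of the ideal. If $x$ is torsion, its order is a power of $2$. Its conjugates then generate a nontrivial finite $2$--group, in which $C$ has a nonzero fixed point. If $x$ is not torsion, Pfister's local--global principle gives an ordering at which $x$ has nonzero signature. The fixed element $\sum_{\sigma\in C}\sigma(x)^2$ has positive signature at that ordering.

\medskip
\n{\it Proof of theorem 1.4.1.} Assume (ii). Two $G$--trace forms which are isomorphic over every $k_v$ have the same invariants of degree $1$ over every $k_v$, hence over $k$ by (A). So (i) follows from prop.1.4.2. Clearly (i) implies (iii), over any field.

Conversely, suppose that (ii) fails. We construct a counterexample to (i), in which $L'$ is split if $k$ is not formally real.

Suppose first that some $a\in k^\times$ violates (A). Take $G=\Z/2\Z$, $L=k(\sqrt a)$ and $L'$ split. The two algebras are isomorphic over every $k_v$, and they have different invariants of degree $1$ over $k$.

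Suppose now that some $({\rm B}_m)$ with $m\leq n$ fails, and take $m$ minimal. Write ${\cal N}_j$ for the kernel of the map in $({\rm B}_j)$. We claim that
$$\hbox{\it there exists $y\in I^2(k)$ whose image in $\W(E_m)$ is a nonzero element of ${\cal N}_m$.}$$
This is clear if $m=2$. If $m>2$, minimality gives ${\cal N}_{m-1}=0$, hence $[E_m:E_{m-1}]=2$. The group $\Gal(E_m/k)$ acts on each $E_m\otimes_kk_v$, so the ideal ${\cal N}_m$ of $\W(E_m)$ is stable under it. By lemma 1.4.3, this ideal contains a fixed element $x\neq0$. Choose $s:E_m\to E_{m-1}$ as in th.1.3.2. The transfer $s_*$ maps $I^2(E_m)$ to $I^2(E_{m-1})$ and commutes with the base changes $k\to k_v$. Hence $s_*(x)\in{\cal N}_{m-1}=0$. By th.1.3.2, $x$ comes from $I^2(k)$, and the claim follows.

The class $y$ vanishes over every $k_v(\theta_m)$, but not over $k(\theta_m)$. Theorem 1.3.3, applied to $y$ and $m$, gives the required counterexample.

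\medskip
\n{\it Remark.} The criterion concerns all groups of a given level at once; for an individual group it is only sufficient. For formally real $k$, we do not obtain a necessary and sufficient condition for (iii) in general. Number fields are settled in \S5.1.

\chap{\S 2. Classification of $G$--trace forms}

Here we prove th.1.3.1. We denote by $S$ a $2$--Sylow subgroup of $G$.

\sect{2.1. Restriction to a Sylow subgroup}

We use three known results.

\smallskip
(2.1.1) [BFL 90, th.4.1] Extensions of odd degree do not identify non-isomorphic $G$--quadratic spaces.

(2.1.2) [BFS 94, prop.2.1.1] Every $G$--trace form becomes induced from an $S$--quadratic space over some extension of odd degree.

(2.1.3) [BPS 13, th.1.1.2] Two $G$--quadratic spaces induced from $S$ are isomorphic as soon as their restrictions to $S$ are isomorphic.

\smallskip
\n The following consequence is implicit in [BPS 13, \S1.3].

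\stat{Proposition 2.1.1}{\it If $q_L\simeq_Sq_{L'}$, then $q_L\simeq_Gq_{L'}$.}

\pf Applying (2.1.2) twice, we find an extension of odd degree over which both forms are induced from $S$. They are $G$--isomorphic over it by (2.1.3), hence over $k$ by (2.1.1).

\sect{2.2. Quadratic spaces for a $2$--group}

The algebra $k[S]$ is semisimple, and has the involution $g\mapsto g^{-1}$. In positive characteristic its simple factors are matrix algebras over fields. In characteristic $0$ we use Roquette's theorem [Ro 58]: a simple factor of $\Q[S]$ is a matrix algebra either over a field, or over the quaternion algebra $(-1,-1)$ with totally real center. In the second case the involution is symplectic, since it is positive.

\stat{Proposition 2.2.1}{\it Suppose that $S$ has level $\leq n$. Let $V,V'$ be $S$--quadratic spaces over $k$ which are isomorphic as $k[S]$--modules. Suppose that
$$(V\otimes_kQ)^S\simeq(V'\otimes_kQ)^S$$
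as quadratic spaces over $E_m$, for every $m\leq n$ and every $S$--quadratic space $Q$ over $E_m$. Then $V\simeq_SV'$.}

\pf Write $k[S]$ as a product of minimal factors $R$ stable under the involution. Then $V$ is the orthogonal sum of its components $V_R$, and likewise for $V'$. If $R$ consists of two simple algebras exchanged by the involution, then $V_R$ is hyperbolic, and is determined by its underlying module [BPS 13, prop.2.4.1]. So let $R$ be simple, and let $E$ be the field of symmetric elements of its center. We show that $V_R\simeq_SV'_R$.

\smallskip
\n{\it The field $E$.} It is spanned over $k$ by the images of the sums $\sum_{g\in c}(g+g^{-1})$, where $c$ runs through the conjugacy classes of $S$. Embed the center of $R$ in $k_s$, and let $\chi$ be the corresponding absolutely irreducible character. These images become
$$|c|\,(\chi(g)+\chi(g^{-1}))/\chi(1),\qquad g\in c.$$
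An element of $\Gal(k_s/E_n)$ raises the $|S|$-th roots of unity to a power $j\equiv\pm1\pmod{2^n}$. It sends $\chi(g)+\chi(g^{-1})$ to $\chi(g^j)+\chi(g^{-j})$, which is the same element by the hypothesis on the level. Hence $E=E_m$ for some $m\leq n$.

The space $V_R$ is an $E$--vector space, and its form is the trace of a unique $S$--invariant $E$--bilinear form. The algebra $R$ is also a factor of $E[S]$, and the corresponding component of $V\otimes_kE$ is $V_R$ with this $E$--bilinear form. We may therefore extend scalars and assume that $E=k$. Only the hypothesis for spaces $Q$ over this field will be used.

\smallskip
\n{\it Passage to hermitian forms.} Let $P$ be the simple $R$--module. It has a nondegenerate invariant form $b$ which is symmetric or alternating; choose $b$ symmetric if possible. Let $\Delta={\rm End}_S(P)$, with the involution adjoint to $b$. On the right $\Delta$--module $M={\rm Hom}_S(P,V)$, put
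$$h(f,f')=f^*f'\in\Delta,$$
where $f^*:V\to P$ is the adjoint of $f$. Evaluation identifies $M\otimes_\Delta P$ with $V_R$, and the product of $f(p)$ and $f'(p')$ in $V$ is $b(p,h(f,f')p')$. Thus $(M,h)$ determines $V_R$. Define $(M',h')$ in the same way from $V'$.

Suppose that $b$ cannot be chosen symmetric. Then $\Delta$ has no nonzero skew element $\delta$, since $b(p,\delta p')$ would be symmetric. So the involution of $\Delta$ is trivial and $\Delta=k$. The forms $h$ and $h'$ are alternating of the same rank, hence isomorphic.

Suppose that $b$ is symmetric. If $\Delta$ is commutative, it is either $k$, or a quadratic extension of $k$ with its nontrivial involution. Otherwise $\Delta$ is a quaternion algebra over $k$, and $R$ is symplectic. As the involution of ${\rm End}_k(P)=R\otimes_k\Delta$ is orthogonal, that of $\Delta$ is then the canonical one. In all three cases $h(f,f)\in k$. By Jacobson's theorem [S 85, chap.10, \S1], the hermitian form $h$ is determined by the quadratic form $f\mapsto h(f,f)$ over $k$.

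Now $b$ identifies $V\otimes P$ with ${\rm Hom}_k(P,V)$, carrying the form $\Tr_P(f^*f')$. So $(V\otimes P)^S$ is $M$ with the quadratic form $f\mapsto\dim_k(P)\,h(f,f)$, and $\dim_k(P)$ is a power of $2$. The hypothesis for $Q=P$ therefore gives $h\simeq h'$.

\sect{2.3. Proof of theorem 1.3.1}

The condition is necessary by (1.2.1). Assume that it holds. Let $Q$ be an $S$--quadratic space over $E_m$, $m\leq n$, and put $P=\Ind_S^GQ$. Then $L\otimes P=\Ind_S^G(L\otimes Q)$, so that
$$P_L\simeq(L\otimes Q)_S\simeq\qf{|S|}\otimes(L\otimes Q)^S.$$
The same holds for $L'$. Since $L$ and $L'$ are free $k[S]$--modules of the same rank, prop.2.2.1 gives $q_L\simeq_Sq_{L'}$. We conclude by prop.2.1.1.

\chap{\S 3. Descent of Witt classes in a cyclic $2$--extension}

We keep the notation $E,E',\sigma,s$ of th.1.3.2, and write $H^d(F)$ for $H^d(F,\Z/2\Z)$. For $r=1$, the theorem is part of the exact sequence of a quadratic extension, cf. [EKM 08, \S40]. The general case rests on motivic Hilbert 90. For other uses of Hilbert 90 in the Galois cohomology of cyclic extensions of prime power degree, see [LMSS 10].

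\sect{3.1. Descent in Galois cohomology}

\stat{Proposition 3.1.1}{\it Let $d\geq1$ and $\alpha\in H^d(E)$. If $\sigma\alpha=\alpha$ and ${\rm Cor}_{E/E'}(\alpha)=0$, then $\alpha$ comes from $H^d(k)$.}

\pf Let ${\cal Z}=\Z_{(2)}(d-1)$ be the motivic complex of weight $d-1$, for the \'etale topology. The cone of multiplication by $2$ on ${\cal Z}$ is $\Z/2\Z$. By Voevodsky's Hilbert 90 theorem [V 03], we have $H^d(F,{\cal Z})=0$ for every finite separable extension $F/k$. Put ${\cal H}(F)=H^{d+1}(F,{\cal Z})$. Then $H^d(F)$ is functorially identified with the kernel of $2$ on ${\cal H}(F)$.

We recall a standard consequence. Let $F/k$ be cyclic, with group $C$ generated by $\tau$. Let $\chi:C\to\Q/\Z$ be the character with $\chi(\tau)=1/|C|$, and let $\delta\chi\in H^2(k,\Z)$ be its coboundary. Then the sequence
$$H^{d-1}(k,{\cal Z})\xrightarrow{\ \cup\,\delta\chi\ }{\cal H}(k)\longrightarrow{\cal H}(F)\xrightarrow{\ \tau-1\ }{\cal H}(F)\eqno(3.1.1)$$
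is exact. To see this, let $J$ be the augmentation ideal of $\Z[C]$. Tensor with ${\cal Z}$ the two sequences
$$0\to\Z\to\Z[C]\xrightarrow{\tau-1}J\to0,\qquad 0\to J\to\Z[C]\to\Z\to0,$$
and apply Shapiro's lemma. The first one gives an exact sequence
$$H^d(k,{\cal Z}\otimes J)\to{\cal H}(k)\to{\cal H}(F)\to H^{d+1}(k,{\cal Z}\otimes J).$$
Since $H^d(F,{\cal Z})=H^d(k,{\cal Z})=0$, the second one shows that $H^{d-1}(k,{\cal Z})$ maps onto the left term, and that the right term embeds in ${\cal H}(F)$. The composite of the two connecting maps is the cup product with $\pm\delta\chi$. This proves (3.1.1).

Now let $\chi$ be the character attached to $(E,\sigma)$; the one attached to $(E',\sigma)$ is $2\chi$. By (3.1.1) for $E$, we have $\alpha=a_E$ for some $a\in{\cal H}(k)$. We have to modify $a$ so that $2a=0$.

As ${\rm Cor}_{E/E'}(\alpha)=0$, the cohomology sequence of the quadratic extension $E/E'$ gives $\alpha'\in H^d(E')$ with $\alpha'_E=\alpha$. The element $a_{E'}-\alpha'$ vanishes over $E$, hence is killed by $2$. Therefore $2a_{E'}=0$. By (3.1.1) for $E'$, there exists $b\in H^{d-1}(k,{\cal Z})$ with
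$$2a=b\cup\delta(2\chi)=2(b\cup\delta\chi).$$
Then $a-b\cup\delta\chi$ is killed by $2$, so it belongs to $H^d(k)$. Its restriction to $E$ is $\alpha$.

\sect{3.2. Proof of theorem 1.3.2}

We use the isomorphisms $e_j:I^j(F)/I^{j+1}(F)\to H^j(F)$ of the Milnor conjecture ([V 03], [OVV 07]), and the Arason--Pfister theorem $\bigcap_jI^j(F)=0$. Transfers preserve the ideals $I^j$, and $s_*$ corresponds to corestriction under $e_j$, cf. [A 75] and [EKM 08, \S\S21,40].

The two conditions are necessary, because $s_*\qf1$ is hyperbolic. Let $x\in I^d(E)$ satisfy them. The extension, the form $s$, the class $x$ and the two relations are all defined over a finitely generated subfield of $k$. We may thus assume that $k$ is finitely generated. Then $E(\sqrt{-1})$ has finite $2$--cohomological dimension $c$.

\smallskip
\n{\it Moving down the filtration.} Suppose that $x\in I^j(E)$, with $j\geq d$. By prop.3.1.1, the class $e_j(x)$ comes from $H^j(k)$. So there exists $y\in I^j(k)$ with $x-y_E\in I^{j+1}(E)$, and $x-y_E$ again satisfies the two conditions. Repeating this, we may assume that $x\in I^{j+r}(E)$, where $j>\max(c,d)$.

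\smallskip
\n{\it The end of the filtration.} We claim that multiplication by $2$ is a bijection $I^i(E)\to I^{i+1}(E)$ for every $i>c$. If $-1$ is a square in $E$, both groups vanish. Otherwise, the cohomology sequence of $E(\sqrt{-1})/E$ shows that the cup product with $(-1)$ is injective on $H^l(E)$ for all $l>c$. Together with the Arason--Pfister theorem, this gives the injectivity. Moreover, an $(i+1)$--fold Pfister form becomes hyperbolic over $E(\sqrt{-1})$, hence is the product of $\qf{1,1}$ by an $i$--fold Pfister form. This gives the surjectivity.

It follows that $x=2^rx'$ for a unique $x'\in I^j(E)$. By uniqueness, $\sigma x'=x'$. Hence
$$x=\sum_{\tau\in\Gal(E/k)}\tau x'=\big((\Tr_{E/k})_*\,x'\big)_E,$$
and $(\Tr_{E/k})_*\,x'$ belongs to $I^j(k)\subset I^d(k)$. The theorem is proved.

\chap{\S 4. Trace forms for wreath products}

We now prove th.1.3.3. The algebras are built from biquadratic algebras placed in a dihedral group. A prototype is the algebra induced from a quadratic extension to the cyclic group of order $8$, studied in [BFS 94, 10.2] and [BP 17, 5.2].

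\sect{4.1. An identity in the Grothendieck--Witt ring}

Let ${\bf a}=(a_j,b_j)_{1\leq j\leq N}$ be a family of pairs of elements of $k^\times$. In $\WGr(k)$, put
$$x_j=\qf{a_j}\qf{1,b_j},\qquad\beta({\bf a})=\sum_j\qf{b_j},\qquad\xi({\bf a})=\sum_jx_j.$$
Define a homogeneous polynomial of degree $N$ over $\WGr(k)$ by
$$F_{\bf a}(X,Y,Z)=\prod_{j=1}^N(X+\qf{b_j}Y+x_jZ).$$

\stat{Lemma 4.1.1}{\it For given $N$, the polynomial $F_{\bf a}$ depends only on $\beta({\bf a})$ and $\xi({\bf a})$. The polynomial $F_{\bf a}(X,Y,0)$ depends only on $\beta({\bf a})$.}

\pf Write $\beta,\xi$ for the two classes, and let $\lambda_t=\sum_i\lambda^it^i$ be the generating series of exterior powers. We have $F_{\bf a}(1,Y,0)=\lambda_Y(\beta)$, which proves the second assertion.

Put $\Phi(t)=\prod_j(1+x_jt)$. Since $\qf{b_j}x_j=x_j$, we have the identity of formal power series
$$1+\qf{b_j}Y+x_jZ=(1+\qf{b_j}Y)\Big(1+x_j\frac Z{1+Y}\Big).$$
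Taking the product over $j$ gives
$$F_{\bf a}(1,Y,Z)=\lambda_Y(\beta)\,\Phi\Big(\frac Z{1+Y}\Big).\eqno(4.1.1)$$
On the other hand $\lambda_t(x_j)=1+x_jt+\qf{b_j}t^2$. Hence
$$\lambda_t(\xi)=F_{\bf a}(1,t^2,t)=\lambda_{t^2}(\beta)\,\Phi\Big(\frac t{1+t^2}\Big).$$
The series $\lambda_{t^2}(\beta)$ is invertible, and so is the substitution $t\mapsto t/(1+t^2)$. Thus $\beta$ and $\xi$ determine $\Phi$. By (4.1.1), they determine $F_{\bf a}$.

\smallskip
\n{\it Remark.} Changes of variable in $\lambda_t$ are used in a similar way by Garrel [Ga 20] to construct divided powers of sums of Pfister forms.

\sect{4.2. The dihedral group}

Let $n\geq2$, and let $D$ be the dihedral group of order $2^{n+1}$, generated by a rotation $\rho$ of order $2^n$ and a reflection $\tau$. Put $z=\rho^{2^{n-1}}$ and $H=\{1,z,\tau,z\tau\}$. For $i,j\in\{0,1\}$, let $\chi_{ij}$ be the form $\qf1$ on which $z$ acts by $(-1)^i$ and $\tau$ by $(-1)^j$. Conjugation by $\rho^{2^{n-2}}$ fixes $z$ and exchanges $\tau$ and $z\tau$, so it exchanges $\chi_{10}$ and $\chi_{11}$. We may thus define in $\Lambda(D)$
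$$u_0=\Ind_H^D\chi_{00},\qquad u_1=\Ind_H^D\chi_{01},\qquad u_2=\Ind_H^D\chi_{10}=\Ind_H^D\chi_{11}.$$

For $a,b\in k^\times$, let $M_{a,b}=k[X,Y]/(X^2-a,Y^2-b)$. This is an $H$--Galois algebra, where $z$ changes the sign of $X$ and $\tau$ that of $Y$. The orthogonal basis $1,Y,X,XY$ shows that its trace form is $\chi_{00}+\qf b\chi_{01}+\qf a\chi_{10}+\qf{ab}\chi_{11}$. Hence
$$\Ind_H^D\,q_{M_{a,b}}=u_0+\qf bu_1+\qf a\qf{1,b}u_2.\eqno(4.2.1)$$

\stat{Lemma 4.2.1}{\it The kernel $\mathfrak a$ of $\WGr(k)\to\WGr(E_n)$ annihilates $u_2$.}

\pf Let $U=\Ind_H^D\chi_{10}$. The operator $\rho+\rho^{-1}$ on $U$ is self-adjoint and commutes with $D$. Since $\rho^{2^{n-1}}=-1$ on $U$, it is semisimple, and its eigenvalues have the form $\zeta+\zeta^{-1}$ with $\zeta$ of order $2^n$. So it generates an algebra ${\cal E}$ which is a product of copies of $E_n$. The form on $U$ is the trace of a $D$--invariant ${\cal E}$--bilinear form $U_{\cal E}$. For a quadratic form $q$ over $k$, we have $q\otimes_kU=(\Tr_{{\cal E}/k})_*(q_{\cal E}\otimes_{\cal E}U_{\cal E})$. This $D$--quadratic space depends only on the class of $q$ over $E_n$.

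\medskip
We shall also need the standard representation $P_0$ of $D$ on the form $\qf{1,1}$ over $E_n$. The element $\tau$ acts by ${\rm diag}(1,-1)$. The element $\rho$ acts by the rotation with cosine $\theta_n/2$ and sine $(\zeta_n-\zeta_n^{-1})/2\zeta_2$. This sine lies in $E_n$, as it equals $(\zeta_n^j+\zeta_n^{-j})/2$ for $j=2^{n-2}-1$. The restriction of $P_0$ to $H$ is $\chi_{10}+\chi_{11}$. Its twist by $M_{a,b}$ is therefore $\qf a\qf{1,b}$.

\sect{4.3. The wreath product}

Let $N\geq1$ and $G=D^N\rtimes{\mathfrak S}_N$, where ${\mathfrak S}_N$ is the symmetric group.

\stat{Lemma 4.3.1}{\it The group $G$ has level $\leq n$.}

\pf Let $j=1+2^n$. Consider the property that every element $g$ is conjugate to $g^j$. It holds in $D$, and it is stable under direct products. It also passes from a group $A$ to $A^2\rtimes{\mathfrak S}_2$. Indeed, the conjugacy class of an element $(g_1,g_2)\cdot(1\,2)$ is determined by the class of $g_1g_2$ in $A$, and taking the $j$-th power replaces that class by the class of $(g_1g_2)^j$. A $2$--Sylow subgroup of $G$ is obtained from $D$ by these two operations.

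\medskip
For a family ${\bf a}$ as in \S4.1, define a $G$--Galois algebra by
$$L_{\bf a}=\Ind_{H^N}^G(M_{a_1,b_1}\otimes\dots\otimes M_{a_N,b_N}).$$
It is split if all the pairs are equal to $(1,1)$.

\stat{Proposition 4.3.2}{\it Let ${\bf a},{\bf a}'$ be two families of $N$ pairs with $\beta({\bf a})=\beta({\bf a}')$. The $G$--trace forms of $L_{\bf a}$ and $L_{{\bf a}'}$ are isomorphic if and only if $\xi({\bf a})$ and $\xi({\bf a}')$ become equal over $E_n$.}

\pf The group $G$ acts on the orthogonal sum $P$ of $N$ copies of $P_0$. The twist of $P$ by $L_{\bf a}$ is $\xi({\bf a})$, viewed over $E_n$. So the condition is necessary, by (1.2.1).

For the converse, consider the map
$$\mu:\Lambda(D)^N\to\Lambda(G),\qquad(U_1,\dots,U_N)\mapsto\Ind_{D^N}^G(U_1\otimes\dots\otimes U_N),$$
where the $j$-th factor of $D^N$ acts on $U_j$. It is $\WGr(k)$--multilinear. It is also symmetric, because $G$ contains ${\mathfrak S}_N$. Define a $\WGr(k)$--linear map $\Psi$ on homogeneous polynomials of degree $N$ in $X,Y,Z$ as follows: the image of $X^iY^jZ^l$ is the value of $\mu$ on $i$ copies of $u_0$, $j$ copies of $u_1$ and $l$ copies of $u_2$.

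The trace form of an induced algebra is the induced form. Hence (4.2.1) shows that the class of $q_{L_{\bf a}}$ in $\Lambda(G)$ is $\Psi(F_{\bf a})$.

Suppose that $\xi({\bf a})=\xi({\bf a}')$ over $E_n$. By the first assertion of lemma 4.1.1, applied over $E_n$, the coefficients of $F_{\bf a}-F_{{\bf a}'}$ lie in $\mathfrak a$. By the second assertion, applied over $k$, this polynomial is divisible by $Z$. Lemma 4.2.1 now gives $\Psi(F_{\bf a}-F_{{\bf a}'})=0$. The two trace forms have the same class in $\Lambda(G)$, hence are isomorphic.

\sect{4.4. Proof of theorem 1.3.3}

The classes $(\qf a-\qf{a'})\qf{1,b}$ generate the group $I^2(k)$, and the opposite of such a class has the same form. So we may write
$$y=\sum_{j=1}^N(\qf{a_j}-\qf{a'_j})\qf{1,b_j}.$$
Put ${\bf a}=(a_j,b_j)$ and ${\bf a}'=(a'_j,b_j)$. Then $\beta({\bf a})=\beta({\bf a}')$, and the Witt class of $\xi({\bf a})-\xi({\bf a}')$ is $y$. Part (i) follows from lemma 4.3.1 and from prop.4.3.2, applied over each extension $K$ of $k$.

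For (ii), choose $r$ such that each $b$ occurring in $y$ is a sum of $2^r$ squares. Then $2^r\qf b=2^r\qf1$ in $\WGr(k)$. For each term $(\qf a-\qf1)\qf{1,b}$ of $y$, put in ${\bf a}$ the pair $(a,b)$ and $2^r-1$ copies of $(1,b)$. Let ${\bf a}'$ consist of the same total number of copies of $(1,1)$. Again $\beta({\bf a})=\beta({\bf a}')$, and the Witt class of $\xi({\bf a})-\xi({\bf a}')$ is $y$. This time $L_{{\bf a}'}$ is split.

Finally, suppose that $k$ is not formally real. Then every element of $k$ is a sum of squares. The classes $(\qf a-\qf1)\qf{1,b}$ generate $I^2(k)$, which is a torsion group, so every element of $I^2(k)$ is a sum of such classes.

\chap{\S 5. Applications}

\sect{5.1. Global fields}

Let $k$ be a global field of characteristic $\neq2$, and let $k'$ be the quadratic extension of $k$ which occurs among the $E_m$. If $k=\Q$, then $k'=\Q(\sqrt2)$. If $k$ is a function field, then $k'$ is the quadratic extension of constants. Let $T$ be a set of non-complex places, and consider the family of completions $(k_v)_{v\notin T}$.

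\stat{Theorem 5.1.1}{\it The following are equivalent}:

(i) {\it The Hasse principle holds for $G$--trace forms, for every $G$.}

(ii) {\it For every $G$, a $G$--Galois algebra with a self-dual normal basis over $k_v$ for all $v\notin T$ has one over $k$.}

(iii) {\it Either $T=\emptyset$, or $T=\{v\}$ with $v$ finite and not split in $k'$.}

\pf Assume (iii). Condition (A) follows from Chebotarev's theorem. If $T=\emptyset$, condition $({\rm B}_m)$ follows from the Hasse--Minkowski theorem. Let $T=\{v\}$. Since $E_m/k$ is a cyclic $2$--extension and $v$ does not split in $k'$, there is only one place $w$ of $E_m$ above $v$. Let $x\in I^2(E_m)$ vanish at all the other places. By Hilbert reciprocity, its Clifford invariant vanishes at $w$. As $I^3$ of a nonarchimedean local field is zero, $x$ vanishes at $w$, and so $x=0$. Thus (i) holds by th.1.4.1. Clearly (i) implies (ii).

Suppose that (iii) fails. To disprove (ii), it is enough to find $n$ and a class $y$ as in th.1.3.3 (ii) which vanishes over $k_w(\theta_n)$ for all $w\notin T$, but not over $E_n$. There are three cases.

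\smallskip
a) {\it $T$ contains a real place $v$.} Take $n=2$ and $y=4(\qf a-\qf1)$, where $a$ is negative at $v$ and positive at the other real places. This class is twice $(\qf a-\qf1)\qf{1,1}$. It lies in $I^3(k)$, and is nonzero exactly at $v$.

\smallskip
b) {\it $T$ contains two finite places $v,u$.} Take $n=2$, and consider the quaternion algebra ramified exactly at $v$ and $u$. By weak approximation, it is split by a field $k(\sqrt{-b})$ with $b$ positive at all real places. Such a $b$ is a sum of squares, and the algebra can be written $(a,-b)$. Take $y=(\qf a-\qf1)\qf{1,b}$, the opposite of its norm form.

\smallskip
c) {\it $T=\{v\}$ with $v$ finite and split in $k'$.} Let $u$ be a finite place inert in $k'$. Define $y$ from $v$ and $u$ as in b), and take $n$ with $E_n=k'$. The quadratic extension $k_u(\theta_n)/k_u$ splits the quaternion algebra, so $y$ vanishes over $k_w(\theta_n)$ for all $w\neq v$. It remains nonzero at the places of $k'$ above $v$.

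\medskip
\n{\it Example.} Let $G$ be dihedral of order $16$, and let $L$ be induced from $\Q(\sqrt7)$ through the center of $G$. Apply prop.4.3.2 with $N=1$ and $n=3$ to the pairs $(7,1)$ and $(1,1)$. It shows that $L$ has a self-dual normal basis over a field $K\supset\Q$ if and only if $7$ is a sum of two squares in $K(\sqrt2)$. This holds for $K=\R$ and for $K=\Q_p$, $p\neq7$. It fails for $K=\Q_7$.

\smallskip
\n{\it Remark.} For $n\geq3$, take $k=\Q(\theta_{n-1})$ and leave out one finite place which splits in $\Q(\theta_n)$. Then (A) and $({\rm B}_2),\dots,({\rm B}_{n-1})$ hold, while $({\rm B}_n)$ fails. So none of the conditions $({\rm B}_n)$ follows from the earlier ones.

\sect{5.2. Function fields of curves}

Let $K$ be a complete discretely valued field of characteristic $\neq2$, whose residue field is either finite or of characteristic $\neq2$. Let $X$ be a smooth, projective, geometrically integral curve over $K$. Put $k=K(X)$, and let $\Omega$ be the set of all discrete valuations of rank one on $k$.

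\stat{Theorem 5.2.1}{\it Two $G$--trace forms over $k$ are isomorphic if and only if they have the same invariants of degree $1$ and are isomorphic over every completion $k_v$. The Hasse principle holds for every $G$ if and only if {\rm (A)} holds. This is the case when $X$ has good reduction.}

\pf By prop.1.4.2 and th.1.4.1, the first two assertions follow once $({\rm B}_m)$ is known for all $m$. The field $E_m$ is the function field of $X$ over $K(\theta_m)$, and the factors of the algebras $E_m\otimes_kk_v$ are its completions. It is therefore enough to prove $({\rm B}_2)$.

Suppose that the residue characteristic is not $2$. By [CTPS 12, th.3.1], a quadratic form of rank $\geq3$ over $k$ which is isotropic over every $k_v$ is isotropic. So a locally trivial class in $I^2(k)$ is represented by a form of rank $\leq2$, and is zero.

Suppose that $K$ is $2$-adic. By the Milnor conjecture and the Arason--Pfister theorem, it is enough to show that $H^d(k)\to\prod_vH^d(k_v)$ is injective for $d\geq2$. For $d=2$, this follows from Lichtenbaum's theorem [Li 69] that an element of $\Br(X)$ vanishing at all closed points is zero. For $d=3$, it is Kato's theorem [Ka 86, prop.5.2]. For $d>3$, we have $H^d(k)=0$.

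Finally, let ${\cal X}$ be a smooth proper model of $X$ over the valuation ring of $K$, and let $a\in k^\times$ be a square in every $k_v$. By purity, the algebra $k[t]/(t^2-a)$ extends to an \'etale double cover of ${\cal X}$. This cover splits at the generic point of the special fibre, hence over the special fibre, hence over ${\cal X}$. So $a$ is a square.

\medskip
\n{\it Remarks.} 1) Condition (A) can fail when $X$ has bad reduction, cf. [CTPS 12, \S6].

2) Let $k=k_0(t)$, where $k_0$ is any field of characteristic $\neq2$, and take the completions at the closed points of the projective line. Milnor's exact sequence shows that $\W(k)\to\prod_v\W(k_v)$ is injective, and the same applies to $E_m=k_0(\theta_m)(t)$. So the Hasse principle holds for $G$--trace forms, for every $G$.

\sect{5.3. The Hasse principle for quadratic forms is not enough}

Let $k_0=\F_q(t)$, with $q$ odd. Let $\Delta$ be the quaternion algebra over $k_0$ ramified exactly at two places $v_1,v_2$ of degree $2$, and let $C$ be its conic. Put $k=k_0(C)$, and let $\Omega$ be the set of all discrete valuations of rank one on $k$.

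\stat{Proposition 5.3.1}{\it The map $\W(k)\to\prod_{v\in\Omega}\W(k_v)$ is injective, but the Hasse principle for $G$--trace forms over $k$ fails for some $G$.}

\pf For the first assertion, it is enough to show that $H^d(k)\to\prod_vH^d(k_v)$ is injective for $d=1,2,3$, since $k$ has cohomological dimension $3$. For $d=3$, this is Kato's theorem for surfaces over finite fields [Ka 86].

Let $\alpha\in H^d(k)$ be locally trivial, with $d=1$ or $2$. It is unramified on $C$. If $d=1$, it comes from $H^1(k_0)$, since $C$ is geometrically simply connected. If $d=2$, it comes from an element of $\Br(k_0)$, since $\Br(C)=\Br(k_0)/\{0,\Delta\}$. That element is killed by $2$, because it vanishes at a closed point of degree $2$ of $C$. In both cases, $\alpha$ comes from some $\alpha_0\in H^d(k_0)$.

At a place $u\neq v_1,v_2$ of $k_0$, the conic has good reduction. So $u$ extends to a valuation $w$ of $k$ with ramification index $1$ and purely transcendental residue extension. The map $H^d(k_{0,u})\to H^d(k_w)$ is then injective, and $\alpha_0$ vanishes at $u$. It follows that $\alpha_0=0$ if $d=1$, and that $\alpha_0\in\{0,\Delta\}$ if $d=2$. Hence $\alpha=0$.

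For the second assertion, choose $m$ with $\F_q(\theta_m)=\F_{q^2}$, and put $k_1=\F_{q^2}(t)$. Then $E_m=k_1(C)$. Over $k_1$, the algebra $\Delta$ ramifies at four places. Let $\Delta'$ be the quaternion algebra over $k_1$ ramified at the two places above $v_1$. Its class is neither $0$ nor $\Delta$, so it does not split over $E_m$.

Let $w$ be a discrete valuation of $E_m$. If $w$ is nontrivial on $k_1$, the completion at $w$ splits $\Delta$ and contains a completion of $k_1$. Over the latter, $\Delta'$ is split or isomorphic to $\Delta$. If $w$ is trivial on $k_1$, its residue field is a finite extension of $k_1$ which splits $\Delta$. This extension has even local degrees above $v_1$, so it splits $\Delta'$. In both cases $\Delta'$ splits over the completion at $w$. Its norm form thus violates $({\rm B}_m)$, and th.1.4.1 applies.

\chap{References}

[A 75] J.K. Arason, {\it Cohomologische Invarianten quadratischer Formen}, J. Algebra {\bf 36} (1975), 448--491.

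\smallskip
[BBP 13] E. Bayer--Fluckiger, N. Bhaskhar \& R. Parimala, {\it Hasse principle for $G$--quadratic forms}, Documenta Math. {\bf 18} (2013), 383--392.

\smallskip
[BFL 90] E. Bayer--Fluckiger \& H.W. Lenstra, Jr., {\it Forms in odd degree extensions and self-dual normal bases}, Amer. J. Math. {\bf 112} (1990), 359--373.

\smallskip
[BFP 11] E. Bayer--Fluckiger \& R. Parimala, {\it Galois algebras, Hasse principle and induction--restriction methods}, Documenta Math. {\bf 16} (2011), 677--707.

\smallskip
[BFS 94] E. Bayer--Fluckiger \& J--P. Serre, {\it Torsions quadratiques et bases normales autoduales}, Amer. J. Math. {\bf 116} (1994), 1--64.

\smallskip
[BP 17] E. Bayer--Fluckiger \& R. Parimala, {\it Cohomological invariants for $G$--Galois algebras and self-dual normal bases}, Documenta Math. {\bf 22} (2017), 1--24.

\smallskip
[BPS 13] E. Bayer--Fluckiger, R. Parimala \& J--P. Serre, {\it Hasse principle for $G$--trace forms}, Izvestiya Math. {\bf 77} (2013), 437--460; arXiv:1210.5765.

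\smallskip
[CTPS 12] J--L. Colliot-Th\'el\`ene, R. Parimala \& V. Suresh, {\it Patching and local-global principles for homogeneous spaces over function fields of $p$-adic curves}, Comment. Math. Helv. {\bf 87} (2012), 1011--1033.

\smallskip
[EKM 08] R. Elman, N. Karpenko \& A. Merkurjev, {\it The Algebraic and Geometric Theory of Quadratic Forms}, AMS Colloquium Publications {\bf 56}, 2008.

\smallskip
[Ga 20] N. Garrel, {\it Witt and cohomological invariants of Witt classes}, Ann. K-Theory {\bf 5} (2020); arXiv:1712.01748.

\smallskip
[Ka 86] K. Kato, {\it A Hasse principle for two dimensional global fields}, J. reine angew. Math. {\bf 366} (1986), 142--183.

\smallskip
[Li 69] S. Lichtenbaum, {\it Duality theorems for curves over $p$-adic fields}, Invent. Math. {\bf 7} (1969), 120--136.

\smallskip
[LMSS 10] N. Lemire, J. Min\'a\v c, A. Schultz \& J. Swallow, {\it Galois module structure of Galois cohomology for embeddable cyclic extensions of degree $p^n$}, J. London Math. Soc. {\bf 81} (2010); arXiv:0904.3719.

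\smallskip
[OVV 07] D. Orlov, A. Vishik \& V. Voevodsky, {\it An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. {\bf 165} (2007), 1--13.

\smallskip
[Ro 58] P. Roquette, {\it Realisierung von Darstellungen endlicher nilpotenter Gruppen}, Arch. Math. {\bf 9} (1958), 241--250.

\smallskip
[S 85] W. Scharlau, {\it Quadratic and Hermitian Forms}, Grundlehren math. Wiss. {\bf 270}, Springer--Verlag, 1985.

\smallskip
[Se 14] J--P. Serre, {\it Bases normales autoduales et groupes unitaires en caract\'eristique $2$}, Transform. Groups {\bf 19} (2014); arXiv:1401.4954.

\smallskip
[V 03] V. Voevodsky, {\it Motivic cohomology with $\Z/2$--coefficients}, Publ. Math. IH\'ES {\bf 98} (2003), 59--104.

\end{document}
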